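\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}

\title{Prescribed singularities in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a projective manifold we prescribe logarithmic singularities along any number of very general complete intersections. We prove that explicit inequalities on the subvarieties of the manifold decide whether these singularities can be realized in a given class. The error is at most $n^2$ times the size of a single singularity, however many there are.

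We use this to study complex Monge-Amp\`ere equations whose prescribed singularities move without being ordered. In the limit the equation itself can change: the $J$-equation, the generalized Monge-Amp\`ere equations and the hypercritical deformed Hermitian-Yang-Mills equation all arise as limits of the Calabi-Yau equation with prescribed analytic singularities.

As an application we prove, up to an additive constant depending only on the dimension, the Nagata type conjecture of Dumnicki, Harbourne, Szemberg and Tutaj-Gasi\'nska for linear subspaces of every dimension.
\end{abstract}

{\small \textbf{Keywords:} Complex Monge-Amp\`ere equations, prescribed singularities, $J$-equation, Nagata type conjectures.}

\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $MA_\omega(u)$ be the non-pluripolar Monge-Amp\`ere measure of $u\in PSH(X,\omega)$. We write $u\preccurlyeq v$ for $u\le v+O(1)$. Darvas, Di Nezza and Lu (\cite{DDL18}, \cite{DDL21a}) extended the Calabi-Yau theorem to prescribed singularities. If $\psi$ is a model type envelope of mass $V_\psi:=\int_X MA_\omega(\psi)>0$, the problem
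\begin{equation}\label{eqn:MA}
MA_\omega(u)=\mu,\qquad u\preccurlyeq\psi,\qquad \sup_X u=0
\end{equation}
has a unique solution for every non-pluripolar measure $\mu$ of mass $V_\psi$. Trusiani (\cite{Tru23}) proved that $u\mapsto\mu$ is a homeomorphism for the strong topologies on the spaces of finite energy, and that this remains true when $\psi$ moves in a totally ordered family. In particular, along such a family the solutions converge to the solution with the limiting singularity type. Stability in capacity holds when the singularity types converge for the pseudometric $d_S$ (\cite{DDL21b}; see also \cite{PSWZ26}).

These results leave two questions. The first concerns their input: which singularities can be prescribed in a given class, and with what mass? For points of equal weight in $\PP^2$ this is already Nagata's problem. The second is what becomes of the solutions of (\ref{eqn:MA}) when the singularities move with no order and no $d_S$-limit. We study both questions for singularities along many subvarieties in general position.

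Let $X$ be projective and let $H_1,\dots,H_N$ be very ample line bundles. Let $Z_j$ be the intersection of $k_j$ members of $|H_j|$, all these divisors being very general, and let $\epsilon_j>0$ be rational weights. Denote by $\pi:Y\to X$ the successive blow-up of the $Z_j$, and by $E_j$ the divisor over $Z_j$. For $\alpha\in N^1(X)_\RR$ set
$$
D(\alpha):=\pi^*\alpha-\sum_j\epsilon_jE_j .
$$
If $D(\alpha)$ is ample, then $\alpha$ contains a current with Lelong number $\epsilon_j$ along $Z_j$ and no other singularities, and its mass is $D(\alpha)^n$. The relevant intersection numbers are encoded by the series
$$
b_k(T):=e^{-T}\sum_{i<k}\frac{T^i}{i!}=1-\frac{T^k}{k!}+O(T^{k+1}).
$$

\begin{theorem}\label{thmA}
Let $\gamma$ be a nef class such that $\gamma-\epsilon_jH_j$ is nef for every $j$. Consider the condition
\begin{equation}\label{eqn:Num}
\int_W e^{\alpha}\prod_{j=1}^N b_{k_j}(\epsilon_jH_j)\ \ge\ 0\quad\mbox{for every subvariety }W\subset X,\mbox{ including }X.
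\end{equation}
\begin{itemize}
\item[(i)] If (\ref{eqn:Num}) holds, then $D(\alpha+n^2\gamma)$ is nef.
\item[(ii)] If $D(\alpha)$ is nef, then (\ref{eqn:Num}) holds.
\end{itemize}
\end{theorem}

The error $n^2\gamma$ does not depend on $N$. Moreover (\ref{eqn:Num}) involves only subvarieties of $X$, whereas the Nakai-Moishezon criterion on $Y$ involves all the subvarieties that meet the $Z_j$ in an exceptional way.

When the weights tend to zero, the products in (\ref{eqn:Num}) approximate any element of
$$
\cG:=\Big\{g=\exp\Big(-\sum_{k=1}^n c_kT^k\Big)\in\RR[T]/(T^{n+1})\ :\ c_k\ge0\Big\}.
$$
Fix an ample line bundle $H$ and a K\"ahler form $\chi\in c_1(H)$. For $g\in\cG$ and a real $(1,1)$-form $\Omega$, let $F_g^p(\Omega)$ be $p!$ times the $(p,p)$-part of $e^{\Omega}\wedge g(\chi)$. Given a continuous function $f\ge0$, we call a smooth function $u$ an \emph{admissible solution} if $\Omega=\omega+dd^cu$ satisfies
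\begin{equation}\label{eqn:G}
F^n_g(\Omega)=f\chi^n,\qquad F^p_g(\Omega)>0\ \mbox{ for }p<n,\qquad \sup_Xu=0 .
\end{equation}
The following equations are of this form.
\begin{itemize}
\item For $g=1-T/c$ with $c>0$, and $f=0$, we get the $J$-equation $c\,\Omega^n=n\chi\wedge\Omega^{n-1}$.
\item For $g=1-\sum_{k<n}a_kT^k$ with $a_k\ge0$ we get the generalized Monge-Amp\`ere equations of \cite{DP21}.
\item For $g=\sin(\theta-T)/\sin\theta$ with $0<\theta\le\pi/2$, and $f=0$, we get the deformed Hermitian-Yang-Mills equation $\sum_i\operatorname{arccot}\lambda_i=\theta$, where the $\lambda_i$ are the eigenvalues of $\Omega$ with respect to $\chi$. Here $g\in\cG$ because $y=-g'/g=\cot(\theta-T)$ solves $y'=1+y^2$ with $y(0)\ge0$.
\end{itemize}

\begin{theorem}\label{thmB}
Let $n\ge2$, $\alpha=\{\omega\}\in N^1(X)_\RR$ and $g\in\cG$. Assume that $\int_We^\alpha g(H)\ge0$ for every subvariety $W\subset X$, and set $V_g:=\int_XF^n_g(\omega)$. Then there are model type envelopes $\psi_\nu$ of positive mass, with analytic singularities and Lelong numbers tending uniformly to $0$, such that $V_{\psi_\nu}\to V_g$ and the following holds. Let $f\ge0$ be any continuous function for which (\ref{eqn:G}) has an admissible solution $u$.
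\begin{itemize}
\item[(i)] If $V_g>0$, the solutions $u_\nu$ of
$$
MA_\omega(u_\nu)=\frac{V_{\psi_\nu}}{V_g}f\chi^n,\qquad u_\nu\preccurlyeq\psi_\nu,\qquad\sup_Xu_\nu=0
$$
converge to $u$ in $L^1$.
\item[(ii)] If $V_g=0$, so that $f=0$, then \emph{every} sequence $u_\nu\in PSH(X,\omega)$ with $u_\nu\preccurlyeq\psi_\nu$ and $\sup_Xu_\nu=0$ converges to $u$ in $L^1$.
\end{itemize}
\end{theorem}

The numerical hypothesis holds as soon as one admissible solution exists. Conversely, let $g=1-\sum_{k<n}a_kT^k\ne1$ with $a_k\ge0$. If the inequalities are strict for $W\ne X$, then by \cite[Theorem 1.1]{DP21} an admissible solution exists for every smooth $f\ge0$ with $\int_Xf\chi^n=V_g$. For the $J$-equation this criterion was conjectured in \cite{LS15} and first proved, in a uniform version, in \cite{Che21}.

Theorem \ref{thmB} shows that the stability theorem of \cite{Tru23} has no analogue for unordered singularities: the limit can be smooth and solve a different equation. It also explains the inequalities of Lejmi and Sz\'ekelyhidi, since by Theorem \ref{thmA} they are limits of ordinary nefness conditions on blow-ups of $X$. The phenomenon is a nonlinear counterpart of the ``strange term'' of Cioranescu and Murat (\cite{CM82}). A different finite dimensional approach to the $J$-equation, through balanced metrics, is given in \cite{DK19}.

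Finally we apply Theorem \ref{thmA} to $N$ very general linear subspaces of dimension $r\le n-2$ in $\PP^n$. Their \emph{Waldschmidt constant} $\mathsf w_{n,r,N}$ is the infimum of $d/m$ over the nonzero forms of degree $d$ vanishing to order at least $m$ along each subspace. Let $P_p(\tau)$ be $p!$ times the coefficient of $T^p$ in $e^{\tau T}b_{n-r}(T)^N$, and let $\tau_{n,r,N}$ be the largest real zero of $P_1\cdots P_n$.

For $n\ge2r+1$ the subspaces are disjoint, and $\tau_{n,r,N}$ is the largest real root of
$$
P_n(\tau)=\tau^n-N\sum_{j=0}^r\binom nj(\tau-1)^j .
$$
In this range Dumnicki, Harbourne, Szemberg and Tutaj-Gasi\'nska proved that $\mathsf w_{n,r,N}\le\tau_{n,r,N}$ and conjectured equality for $N\gg0$ (\cite[Conjecture C]{DHST14}; the case of lines in $\PP^3$ is due to \cite{GHVT13}). For $r=0$ this is the asymptotic form of the conjectures of Nagata and Iarrobino. It was proved for $n$-th powers $N$ in \cite{Eva05}, and the recent preprints \cite{OAI26} treat all large $N$. For $r>0$ much less is known. For lines in $\PP^3$ the conjecture predicts $\mathsf w_{3,1,N}\sim\sqrt{3N}$, while the best closed lower bound we know of is $\lfloor\sqrt{2.5N}\rfloor$, for $N\ne4,7,10$ (\cite{DFST19}).

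\begin{theorem}\label{thmC}
For all $0\le r\le n-2$ and $N\ge1$,
$$
\tau_{n,r,N}-n^2(n-1)\ \le\ \mathsf w_{n,r,N}\ \le\ \tau_{n,r,N}+n^2 .
$$
In particular $\mathsf w_{3,1,N}=\sqrt{3N}+O(1)$. More generally, $\mathsf w_{n,n-2,N}/\sqrt N$ tends to the largest zero of the Hermite polynomial $He_n$.
\end{theorem}

\subsection{Structure of the paper}
Section \ref{sec:Pre} describes the blow-up and its intersection numbers. In Section \ref{sec:A} we prove Theorem \ref{thmA}. We use a gap argument in the style of \cite{EKL95}, but instead of differentiating sections we compare fields of definition. A component of the base locus that persists under a small change of class cannot depend on any one of the $Z_j$, so it depends on none of them.

Section \ref{sec:Tools} collects the tools for Theorem \ref{thmB}: convexity of the cones of subsolutions, and a choice of well distributed complete intersections. In Section \ref{sec:B} we prove Theorem \ref{thmB} by a perturbed test function argument (\cite{Evans89}), treating one $Z_j$ at a time. Section \ref{sec:C} proves Theorem \ref{thmC} and depends only on Sections \ref{sec:Pre} and \ref{sec:A}.

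\subsection{Future developments}
We do not prove the exact equality conjectured in \cite{DHST14}; the method loses a bounded amount. Theorem \ref{thmB} is restricted to classes in $N^1(X)_\RR$ and to degrees $H_j=m_jH$ that grow quickly with $j$. We do not know whether either restriction can be removed.

\section{Preliminaries}\label{sec:Pre}

We normalize $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Subvarieties are irreducible. For a class $\Theta$ of mixed degree, $\int_W\Theta$ is the integral of its part of degree $\dim W$. We set $\eta_j:=\epsilon_jH_j$.

\subsection{Fields of definition.}
Fix a countable algebraically closed field $K_0\subset\CC$ over which $X$, the $H_j$, and line bundles spanning $N^1(X)_\RR$ are defined. Write $Z_j=\{\sigma_j=0\}$ with $\sigma_j\in H^0(X,H_j)^{k_j}$. By \emph{very general} we mean that the coordinates of all the $\sigma_j$, in bases defined over $K_0$, are algebraically independent over $K_0$. This excludes countably many hypersurfaces.

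For $I\subset\{1,\dots,N\}$ let $K_I\subset\CC$ be the algebraic closure of $K_0(\sigma_i:i\in I)$. Algebraic independence gives $K_I\cap K_{I'}=K_{I\cap I'}$. A subvariety has a smallest field of definition over $K_0$, generated by the ratios of its Chow coordinates. Hence \emph{a subvariety defined over $K_I$ and over $K_{I'}$ is defined over $K_{I\cap I'}$}. We also recall that the components of a closed set defined over an algebraically closed field are defined over that field.

\subsection{The blow-up.}
For $J\subset\{1,\dots,N\}$ let
$$
Y_J:=\Big\{(x,(y_j))\in X\times\prod_{j\in J}\PP^{k_j-1}\ :\ \sigma_j(x)\in H_{j,x}\otimes y_j\ \mbox{ for all }j\in J\Big\},
$$
with projection $\pi_J$ to $X$. This is the zero locus of a generic section of the globally generated bundle $\bigoplus_{j\in J}H_j\otimes Q_j$, where $Q_j$ is the universal quotient bundle of $\PP^{k_j-1}$. So $Y_J$ is smooth, and for $J=\{1,\dots,N\}$ it is $Y$.

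Let $\xi_j$ be the hyperplane bundle of $\PP^{k_j-1}$. Then $\sigma_j$ defines a section of $H_j-\xi_j$ on $Y_J$, whose divisor is $E_j=\pi_J^{-1}(Z_j)$. We set
$$
D_J(\alpha):=\pi_J^*\alpha-\sum_{j\in J}\epsilon_jE_j=\pi_J^*\Big(\alpha-\sum_{j\in J}\eta_j\Big)+\sum_{j\in J}\epsilon_j\xi_j,\qquad b_J:=\prod_{j\in J}b_{k_j}(\eta_j).
$$
The class $D_J(\alpha)$ is ample when $\alpha$ is sufficiently ample. If $j\in J$ and $\mathrm{pr}:Y_J\to Y_{J\setminus j}$ is the projection, then
\begin{equation}\label{eqn:Two}
D_J(\alpha)=\mathrm{pr}^*D_{J\setminus j}(\alpha)-\epsilon_jE_j=\mathrm{pr}^*D_{J\setminus j}(\alpha-\eta_j)+\epsilon_j\xi_j .
\end{equation}

\begin{lem}\label{lem:Int}
Let $W\subset X$ be a subvariety of dimension $p$ defined over $K_{J^c}$. Then $W_J:=\pi_J^{-1}(W)$ is irreducible and birational to $W$, and
$$
D_J(\alpha)^p\cdot W_J=p!\int_We^\alpha b_J .
$$
\end{lem}
\begin{proof}
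The $\sigma_j$ with $j\in J$ are generic over the field of definition of $W$. So for $I\subset J$ the set $W\cap\bigcap_{i\in I}Z_i$ is empty or has codimension $\sum_{i\in I}k_i$ in $W$. Over a point lying exactly on the $Z_i$ with $i\in I$, the fibre of $\pi_J$ has dimension $\sum_{i\in I}(k_i-1)$. Thus the part of $W_J$ over $\bigcup_{j\in J}Z_j$ has dimension less than $p$.

Being the zero locus of a section of a vector bundle, $W_J$ has no component of dimension less than $p$. Therefore it is the closure of a graph over an open subset of $W$, and its class in $W\times\prod\PP^{k_j-1}$ is
$$
\prod_{j\in J}c_{k_j-1}(H_j\otimes Q_j)=\prod_{j\in J}\ \sum_{i<k_j}H_j^i\,\xi_j^{k_j-1-i}.
$$
Multiplying the $j$-th factor by $e^{\epsilon_j\xi_j}$ and integrating over $\PP^{k_j-1}$ gives $\sum_{i<k_j}\eta_j^i/i!$. The formula follows.
\end{proof}

We shall use Siu's inequality (\cite[Theorem 2.2.15]{Laz04}): if $A,B$ are nef classes on a projective variety of dimension $p$ and $A^p>pA^{p-1}\cdot B$, then $A-B$ is big.

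\section{Theorem \ref{thmA}}\label{sec:A}

\subsection{Removing one subvariety.}
A class $\Theta$ of mixed degree is called \emph{$p$-positive} if $\int_W\Theta\ge0$ for all subvarieties $W\subset X$ of dimension at most $p$. This property is preserved under multiplication by a nef class, because an ample $\QQ$-class cuts an effective cycle on each $W$. So it is preserved under multiplication by any series in nef classes whose coefficients are non-negative up to degree $p$.

\begin{lem}\label{lem:Remove}
Let $j\in J$ and assume that $G-\eta_j$ is nef. If $e^\alpha b_J$ is $p$-positive, then so is $e^{\alpha+2pG-\eta_j}b_{J\setminus j}$.
\end{lem}
\begin{proof}
Let $e(T):=\sum_{i<k_j}T^i/i!$. The second class is the product of the first with $e^{2p(G-\eta_j)}$ and $e^{2p\eta_j}/e(\eta_j)$. It is enough to see that $e^{2pT}/e(T)$ has non-negative coefficients up to degree $p$.

The coefficients of $e(T)$ are non-increasing, so $(1-T)e(T)=1-\sum_{i\ge1}q_iT^i$ with $q_i\ge0$ and $\sum q_i=1$. By induction, the inverse of this series has coefficients in $[0,1]$. Hence the coefficients of $1/e(T)$ lie in $[-1,1]$, the constant one being $1$. For $1\le l\le p$ the coefficient of $T^l$ in $e^{2pT}/e(T)$ is therefore at least
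$$
\frac{(2p)^l}{l!}\Big(1-\sum_{i\ge1}\Big(\frac{l}{2p}\Big)^i\Big)\ge0.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thmA}.}
Fix an ample $\QQ$-line bundle $G$ defined over $K_0$ such that all the $G-\eta_j$ are ample.

\begin{prop}\label{prop:Main}
Let $L$ be a $\QQ$-line bundle defined over $K_0$, let $J\subset\{1,\dots,N\}$, and let $W\subset X$ be a subvariety of dimension $p$ defined over $K_{J^c}$. If $e^Lb_J$ is $p$-positive, then $D_J(L+p^2G)$ is nef on $W_J$.
\end{prop}
\begin{proof}
We argue by induction on $p$, for all $L,J,W$ at once. The case $p=0$ is trivial.

Let $D_t$ be the restriction of $D_J(L+tG)$ to $W_J$, and let $t_0$ be the infimum of the $t$ for which $D_t$ is nef. Assume by contradiction that $t_0>p^2$. Choose a rational number $t_1$ with $\max(p^2,t_0-1)<t_1<t_0$, and a curve $C\subset W_J$ with $D_{t_1}\cdot C<0$.

\medskip\noindent\textbf{Step 1: $\pi_J(C)$ is contained in no $Z_j$ with $j\in J$.}
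Otherwise it lies in a component $W'$ of $W\cap Z_j$. This component has dimension at most $p-1$ and is defined over $K_{(J\setminus j)^c}$. By Lemma \ref{lem:Remove}, the induction hypothesis applies to $W'$, $J\setminus j$ and $L+2(p-1)G-\eta_j$. Since $2(p-1)+(p-1)^2<t_1$, the class $D_{J\setminus j}(L+t_1G-\eta_j)$ is nef on $W'_{J\setminus j}$. As $\xi_j$ is nef, (\ref{eqn:Two}) gives $D_{t_1}\cdot C\ge0$, which is false.

In particular $\bar C:=\pi_J(C)$ is a curve.

\medskip\noindent\textbf{Step 2: $D_t$ is big for $t\ge t_0-p$.}
By Lemma \ref{lem:Int}, $P(t):=D_t^p=p!\int_We^{tG}e^Lb_J$. This is a polynomial of degree $p$ with non-negative coefficients, so $t_0P'(t_0)\le pP(t_0)$. Hence
$$
p\,D_{t_0}^{p-1}\cdot\pi_J^*(pG)=pP'(t_0)\le\frac{p^2}{t_0}P(t_0)<D_{t_0}^p .
$$
Since $D_{t_0}$ is nef, Siu's inequality applies.

\medskip\noindent\textbf{Step 3: comparison of base loci.}
Let $M$ be a $\QQ$-line bundle defined over $K_0$ and let $I\subset J$. Denote by $S_I(M)\subset W$ the image of the stable base locus of $D_I(M)$ on the normalization of $W_I$. This closed set is defined over $K_{J^c\cup I}$. We claim that for $j\in J$
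\begin{equation}\label{eqn:Sandwich}
S_J(M)\ \subset\ S_{J\setminus j}(M-\eta_j)\ \subset\ S_J(M-G)\cup Z_j .
\end{equation}
The first inclusion follows from (\ref{eqn:Two}), because $\xi_j$ is base point free. For the second we write
$$
\mathrm{pr}^*D_{J\setminus j}(M-\eta_j)=D_J(M-G)+\pi_J^*(G-\eta_j)+\epsilon_jE_j .
$$
Here $G-\eta_j$ is ample and $E_j$ is an effective divisor lying over $Z_j$. The map induced by $\mathrm{pr}$ between the normalizations of $W_J$ and $W_{J\setminus j}$ is birational, so sections descend. It is an isomorphism over $W\setminus Z_j$. This proves the claim.

\medskip\noindent\textbf{Step 4: a component that does not depend on the $Z_j$.}
For $0\le i\le p-1$ put $M_i:=L+(t_1-i)G$. The sets $S_J(M_i)$ increase with $i$. They contain $\bar C$ because $D_{t_1}\cdot C<0$, and they differ from $W$ by Step 2. Choose components $V_i$ of $S_J(M_i)$ with
$$
\bar C\subset V_0\subset V_1\subset\dots\subset V_{p-1}\subsetneq W .
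$$
For $p=1$ this is already absurd. For $p\ge2$ these $p$ varieties have dimensions between $1$ and $p-1$, so $V_i=V_{i+1}=:V$ for some $i$.

Let $j\in J$ and apply (\ref{eqn:Sandwich}) with $M=M_i$. The variety $V$ lies in the first set. It is a component of the third set, since $V\not\subset Z_j$ by Step 1. So it is a component of the middle set, and therefore it is defined over $K_{\{j\}^c}$. This holds for every $j\in J$, and $V$ is in any case defined over $K_{\{1,\dots,N\}}$. We conclude that $V$ is defined over $K_{J^c}$.

Since $\dim V<p$, the induction hypothesis shows that $D_J(L+t_1G)$ is nef on $V_J$. But $V_J$ contains $C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(i) Choose $\QQ$-line bundles $L,G$ defined over $K_0$ such that $L-\alpha$ and $G-\gamma$ are ample. With $J=\{1,\dots,N\}$, the class $e^Lb_J$ is $n$-positive, so $D(L+n^2G)$ is nef by Proposition \ref{prop:Main}. Now let $L\to\alpha$ and $G\to\gamma$.

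(ii) Every component of a Chow variety of $X$ has a $K_0$-point. So every subvariety is algebraically equivalent to an effective cycle defined over $K_0$, and Lemma \ref{lem:Int} applies to the components of that cycle.
\end{proof}

\section{Tools.}\label{sec:Tools}

From now until the end of Section \ref{sec:B}, $X,\omega,H,\chi$ are as in Theorem \ref{thmB}. A $(p,p)$-form is called non-negative if its restriction to every complex $p$-plane is non-negative. We set $F^0_g=1$. From the definition,
\begin{equation}\label{eqn:Binom}
F^p_g(A+B)=\sum_{i=0}^p\binom pi B^i\wedge F_g^{p-i}(A).
\end{equation}

\subsection{The cones.}

\begin{lem}\label{lem:Approx}
Let $g\in\cG$ and $\delta>0$. There are a rational number $\eta\in(0,\delta)$ and integers $1\le k_1\le\dots\le k_N\le n$ with the following properties. All the products
$$
g_j(T):=\prod_{i>j}b_{k_i}(\eta T),\qquad 0\le j\le N,
$$
belong to $\cG$, and the coefficients of $g_0-g$ are less than $\delta$ in absolute value.
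\end{lem}
\begin{proof}
We have $-\log b_k(\eta T)=\eta^kT^k/k!+O(\eta^{k+1})T^{k+1}$. Fix $\delta'>0$ and repeat each $k$ exactly $\lceil k!(c_k+\delta')\eta^{-k}\rceil$ times. The coefficient of $T^l$ in $-\log g_j$ is zero for $l<k_{j+1}$ and positive for $l=k_{j+1}$. For $l>k_{j+1}$, and for all $l$ when $j=0$, it equals $c_l+\delta'+O(\eta)$. Take $\eta\ll\delta'\ll\delta$.
\end{proof}

For a positive $(1,1)$-form $\chi$ on $\CC^n$ and $g\in\cG$, consider the closed set of real $(1,1)$-forms
$$
\Gamma^p_g(\chi):=\{A\ :\ F^q_g(A)\ge0\mbox{ for all }q\le p\}.
$$
Convexity statements like (iii) below have been proved by direct methods for large classes of such operators (\cite{Lin23}, \cite{FM26}). Here we deduce it from Theorem \ref{thmA}.

\begin{lem}\label{lem:Cones}
\begin{itemize}
\item[(i)] If $A\in\Gamma^p_g(\chi)$ and $B\ge0$, then $A+B\in\Gamma^p_g(\chi)$ and $F^p_g(A+B)\ge B^p$.
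\item[(ii)] $\Gamma^p_g(\chi)$ increases when $\chi$ or the coefficients $c_k$ decrease.
\item[(iii)] $\Gamma^p_g(\chi)$ is convex.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from (\ref{eqn:Binom}).

For (ii), let $\chi$ and the $c_k$ decrease linearly in a parameter $t$. The derivative of $e^Ag(\chi)$ is the product of $e^Ag(\chi)$ with $-\frac{d}{dt}\sum c_k\chi^k$, which is a sum of strongly positive forms of positive degree. By induction on $q$, each $F^q_g(A)$ with $q\le p$ is non-decreasing in $t$.

For (iii), restriction to $p$-planes reduces us to $p=n$. Consider the abelian variety $(\CC/\mathbb Z[i])^n$, with $\chi$ its flat principal polarization. Its real N\'eron-Severi space consists of all constant real $(1,1)$-forms, and $3\chi$ is very ample.

Let $A_0,A_1\in\Gamma^n_g(\chi)$ and $\kappa>0$. Take $\eta$, $k_j$, $g_0$ from Lemma \ref{lem:Approx}, and use $H_j=3\chi$ and $\epsilon_j=\eta/3$. By (i), $A_i+\kappa\chi\in\Gamma^n_{g_0}(\chi)$ when $\delta$ is small. So $D(A_i+(\kappa+n^2\eta)\chi)$ is nef by Theorem \ref{thmA}(i). The same is then true with any convex combination $A$ of $A_0,A_1$ in place of $A_i$. By Theorem \ref{thmA}(ii), the constant form $F^q_{g_0}(A+(\kappa+n^2\eta)\chi)$ is non-negative on the tangent space of every abelian subvariety of dimension $q$. These spaces are dense in the Grassmannian. Let $\delta\to0$ and then $\kappa\to0$.
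\end{proof}

\subsection{Subsolutions.}
For a number $f\ge0$ put $g^f:=g-fT^n/n!=g\exp(-fT^n/n!)\in\cG$. Then $F^n_{g^f}=F^n_g-f\chi^n$, and $F^p_{g^f}=F^p_g$ for $p<n$.

\begin{defn}
Let $g\in\cG$, $\eta\ge0$, and let $f\ge0$ be a continuous function. We denote by $\cS(g,f,\eta)$ the set of $u\in PSH(X,\omega)$ with $\sup_Xu=0$ that have the following property. Whenever a $C^2$ function $q$ touches $u$ from above at a point $x$,
$$
(\omega+dd^cq+p\eta\chi)(x)\in\Gamma^p_{g^{f(x)}}(\chi(x))\qquad\mbox{for }p=1,\dots,n.
$$
\end{defn}

The shift $p\eta$ grows with the degree $p$. This is what prevents errors from accumulating in Proposition \ref{prop:Step}. We recall three standard facts.

\medskip
\noindent\textbf{(S1)} If $u_\nu\in\cS(g_\nu,f,\eta_\nu)$, $(g_\nu,\eta_\nu)\to(g,\eta)$ and $u_\nu\to u$ in $L^1$, then $u\in\cS(g,f,\eta)$. Indeed, by Hartogs' Lemma $u(x)=\limsup_{\nu\to\infty,\,y\to x}u_\nu(y)$, and viscosity subsolutions are stable under this limit. In particular $\cS(g,f,\eta)$ is compact.

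\medskip
\noindent\textbf{(S2)} If $\sup_Xu=0$ and $MA_\omega(u)\ge f\chi^n$, then $u\in\cS(1,f,\eta)$ for all $\eta\ge0$ (cf. \cite{EGZ11}). Indeed, an upper test function $q$ at $x$ satisfies $(\omega+dd^cq)(x)\ge0$. Suppose that $(\omega+dd^cq)^n<f\chi^n$ at $x$. After a perturbation, $q$ is $\omega$-psh and satisfies this inequality on a small ball, with $q>u$ near the boundary and $q(x)<u(x)$. The Bedford-Taylor comparison principle for the bounded functions $q$ and $\max(u,q)$ then shows that $\{u>q\}$ has measure zero in the ball. This is impossible.

\medskip
\noindent\textbf{(S3)} Let $\varphi$ be psh on a ball, and assume that the complex Hessians of its upper test functions lie in a fixed set $\Gamma^p_g(\chi_0)$. Then so do the Hessians of the convolutions of $\varphi$ with smoothing kernels. Indeed, by Lemma \ref{lem:Cones} this set is cut out by linear inequalities with non-negative constant coefficients, for which the viscosity and distributional meanings agree (\cite{HL13}).

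\subsection{Well distributed complete intersections.}
Let $h$ be a metric on $H$ with curvature $\chi$, and let $1\le k\le n$. For $\sigma\in H^0(X,mH)^k$ with zero set $Z$ we put
$$
\rho:=\frac1m\log|\sigma|^2_{h^m},\qquad \chi_\sigma:=\chi+dd^c\rho\quad\mbox{on }X\setminus Z .
$$
The form $m\chi_\sigma$ is the pull-back of the Fubini-Study form of $\PP^{k-1}$. Hence $\chi_\sigma\ge0$ and $\chi_\sigma^k=0$. The next lemma combines the equidistribution of random zeros (\cite{SZ99}) with a crude form of quantitative transversality (\cite{Don96}).

\begin{lem}\label{lem:Good}
Let $\delta_m:=m^{-1/2}$. For all large $m$, the following holds for a set of $\sigma$ of positive Lebesgue measure.
\begin{itemize}
\item[(a)] $\rho\le\delta_m$, $\ \int_X|\rho|\chi^n\le\delta_m$, and
$\ \sum_{i\le k-2}\int_{X\setminus Z}d\rho\wedge d^c\rho\wedge\chi_\sigma^i\wedge\chi^{n-1-i}\le2\delta_m$.
\item[(b)] If $\eta>0$ and $\varphi$ is psh on $B(x,2/m)$ with $\varphi\le\eta\rho+O(1)$, then
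$$
\varphi(x)\le\sup_{B(x,1/m)}\varphi+\eta\big(\rho(x)+\delta_m\big).
$$
\end{itemize}
\end{lem}
\begin{proof}
Take the components $s_1,\dots,s_k$ of $\sigma$ to be independent standard Gaussians for the $L^2$ inner product. We show that (a) and (b) hold with probability tending to $1$. The letter $C$ denotes varying constants independent of $m$.

On each ball $B(x,2/m)$ use a holomorphic frame of $mH$ whose norm is comparable to $1$. By the existence of peak sections (\cite{Tia90}), the covariance of the $1$-jet of $s_i$ at $x$ lies between $m^{-C}$ and $m^C$, uniformly in $x$. With probability tending to $1$ we have $\|\sigma\|_{L^2}\le m^C$. In that case $\sigma$ and its first two derivatives are bounded by $m^C$, and so $\rho\le\delta_m$.

\emph{Proof of (b).} The $k\times n$ matrices of rank less than $k$ have codimension $n-k+1$. So at a given point $x$, the probability that the bounds above hold while $|\sigma(x)|$ and the least singular value of $d\sigma(x)$ are both at most $r$ is bounded by
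$$
m^Cr^{2k}r^{2(n-k+1)}=m^Cr^{2n+2}.
$$
Using a net of mesh $rm^{-C}$, the probability that this happens somewhere is at most $m^Cr^2$. This tends to $0$ if $r$ is a sufficiently negative power of $m$.

Outside this event $Z$ is smooth, and the inverse function theorem gives $R=m^{-C}$ with the following property. If $|\sigma(x)|<R$, there is a holomorphic map $\iota$ from $\{w\in\CC^k:|w|<R\}$ to $B(x,1/m)$ with $\sigma\circ\iota=\mathrm{id}$ and $\iota(\sigma(x))=x$. The Schwarz Lemma for $\varphi\circ\iota$ on a line through $0$ and $\sigma(x)$ gives
$$
\varphi(x)\le\sup_{B(x,1/m)}\varphi+\frac\eta m\log\frac{|\sigma(x)|^2}{R^2}.
$$
This inequality is trivial when $|\sigma(x)|\ge R$, and it implies (b).

\emph{Proof of (a).} Let $0\le i<k$. By Crofton's formula on $\PP^{k-1}$ and the $U(k)$-invariance of the Gaussian law,
$$
\mathbb E\int_{X\setminus Z}|\rho|\,\chi_\sigma^i\wedge\chi^{n-i}=m^{-i}\,\mathbb E\int_{\{s_1=\dots=s_i=0\}}|\rho|\,\chi^{n-i}.
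$$
On the last domain $\rho$ depends only on $s_{i+1},\dots,s_k$. Its conditional expected absolute value at each point is therefore $O(m^{-1}\log m)$, and the domain has volume $O(m^i)$. By Markov's inequality, with probability tending to $1$,
\begin{equation}\label{eqn:Small}
\sum_{i<k}\int_{X\setminus Z}|\rho|\,\chi_\sigma^i\wedge\chi^{n-i}\le\delta_m .
\end{equation}

On the blow-up of $Z$, with exceptional divisor $E$, the form $\chi_\sigma$ is smooth and $dd^c\rho=\chi_\sigma-\chi+m^{-1}[E]$. For $i\le k-2$ the closed form $\Theta_i:=\chi_\sigma^i\wedge\chi^{n-1-i}$ vanishes on $E$, because $n-1-i>\dim Z$. Integrating by parts against truncations of $\rho$, we get
$$
\int_{X\setminus Z}d\rho\wedge d^c\rho\wedge\Theta_i=\int_{X\setminus Z}\rho\,(\chi-\chi_\sigma)\wedge\Theta_i .
$$
Now (\ref{eqn:Small}) gives (a).
\end{proof}

We call such a $\sigma$ \emph{good}. Since good sections form a set of positive measure, they can be chosen generic over any countable field. By (b), for a fixed good $\sigma$ the condition $u\preccurlyeq\eta\rho$ is closed under $L^1$-limits of normalized $\omega$-psh functions.

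\section{Theorem \ref{thmB}}\label{sec:B}

\subsection{The effect of one complete intersection.}

\begin{prop}\label{prop:Step}
Let $\eta>0$, and assume that $g$ and $\tilde g:=g\cdot b_k(\eta T)$ belong to $\cG$. Along a sequence $m\to\infty$ let $\sigma_m\in H^0(X,mH)^k$ be good, with associated $Z_m$, $\rho_m$ and $\chi_m:=\chi_{\sigma_m}$. If $u_m\in\cS(g,f,\eta)$, $u_m\preccurlyeq\eta\rho_m$ and $u_m\to u$ in $L^1$, then $u\in\cS(\tilde g,f,\eta)$.
\end{prop}
\begin{proof}
Let $q$ touch $u$ from above at $x_0$, let $1\le p\le n$, and set $A:=(\omega+dd^cq+p\eta\chi)(x_0)$. By induction on $p$ and Lemma \ref{lem:Cones}(i), it is enough to show that $F^p_{\tilde g^{f(x_0)}}(A)\ge0$. Assume the contrary. In coordinates centered at $x_0$ with $\chi(x_0)=dd^c|z|^2$, there is then a constant decomposable positive $(n-p,n-p)$-form $\beta$ with
\begin{equation}\label{eqn:Neg}
F^p_{\tilde g^{f(x_0)}}(A)\wedge\beta<0 .
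\end{equation}
By (S1) we have $u\in\cS(g,f,\eta)$. The condition in degree $p-1$ gives
$$
A':=A-\eta\chi(x_0)\in\Gamma^{p-1}_g(\chi(x_0)).
$$

\medskip\noindent\textbf{Step 1: freezing the coefficients.}
Add a local potential of $\omega+p\eta\chi$ to $u_m$ and $u$, obtaining psh functions $\varphi_m$ and $\varphi$. For small $\kappa>0$ choose a smooth function $Q$ near $0$ with
$$
Q(0)=\varphi(0),\qquad Q\ge\varphi+\kappa|z|^2,\qquad dd^cQ(0)=A+2\kappa\chi(x_0).
$$
Set
$$
\eta':=\eta-\kappa,\qquad \chi_0:=(1-\kappa)dd^c|z|^2,\qquad f_0:=\max(f(x_0)-\kappa,0),\qquad \Theta:=dd^cQ-\eta'\chi .
$$
Near the closure of a small ball $B=\{|z|<R\}$ we have $\chi\ge\chi_0$, $f\ge f_0$ and $\Theta\ge A'+\kappa\chi_0$.

In the rest of the proof $F^l$ and $\Gamma^l$ refer to the constant data $g^{f_0}$ and $\chi_0$. By Lemma \ref{lem:Cones}(ii) and (S3), $A'\in\Gamma^{p-1}$ and the convolutions of $\varphi_m$ have Hessians in $\Gamma^p$. Consider the form
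$$
\Phi:=\sum_{i\le\min(k-1,p)}\binom pi(\eta'\chi)^i\wedge F^{p-i}(\Theta)\wedge\beta .
$$
Since $e^{-\eta T}\sum_{i<k}(\eta T)^i/i!=b_k(\eta T)$, the value $\Phi(0)$ tends to the left side of (\ref{eqn:Neg}) as $\kappa\to0$. We fix $\kappa$ and then $R$ so small that $\Phi\le-c\,dV$ on $B$. Here and below $c,C>0$ do not depend on $m$.

\medskip\noindent\textbf{Step 2: the perturbed test function.}
Let $v_m:=Q+\eta'\rho_m$ and $a:=\kappa R^2/4$. On the shell $R^2/2\le|z|^2\le R^2$ we have $\varphi\le Q-2a$. By Hartogs' Lemma and Lemma \ref{lem:Good}, on this shell
$$
\varphi_m\le Q-2a+\eta\rho_m+o(1)\le v_m-2a+o(1).
$$
Moreover $\varphi_m-v_m\le\kappa\rho_m+C_m$ tends to $-\infty$ along $Z_m$. So for large $m$ there is an open set $U\Subset B\setminus Z_m$ such that $\varphi_m-v_m+a\le-a/2$ on $\bar B\setminus U$.

Let $\phi\ge\varphi_m$ be a convolution of $\varphi_m$ so fine that $\phi-v_m+a<0$ on $\partial U$. Then $w:=\max(\phi-v_m+a,0)$ is a Lipschitz function with compact support in $U$. On $U$ the form $\theta:=dd^cv_m=\Theta+\eta'\chi_m$ is smooth, and
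$$
F^p(dd^c\phi)-F^p(\theta)=dd^c(\phi-v_m)\wedge\Psi,\qquad \Psi:=p\int_0^1F^{p-1}\big((1-t)\theta+t\,dd^c\phi\big)\,dt .
$$
The form $\Psi$ is closed. We have
$$
(1-t)\theta+t\,dd^c\phi\ \ge\ \big[(1-t)A'+t\,dd^c\phi\big]+(1-t)(\kappa\chi_0+\eta'\chi_m),
$$
and the bracket lies in $\Gamma^{p-1}$ by convexity. Hence $\Psi\ge c(\chi+\chi_m)^{p-1}$ by Lemma \ref{lem:Cones}(i). Put
$$
I:=\int_Udw\wedge d^cw\wedge(\chi+\chi_m)^{p-1}\wedge\beta .
$$
Since $F^p(dd^c\phi)\ge0$, Stokes' formula gives
\begin{equation}\label{eqn:Stokes}
cI\le\int_Udw\wedge d^cw\wedge\Psi\wedge\beta\le\int_Uw\,F^p(\theta)\wedge\beta .
\end{equation}

\medskip\noindent\textbf{Step 3: averaging.}
By (\ref{eqn:Binom}) and $\chi_m^k=0$, the form $F^p(\theta)\wedge\beta$ is obtained from $\Phi$ by replacing each $(\eta'\chi)^i$ with $(\eta'\chi_m)^i$. As
$$
\chi_m^i-\chi^i=dd^c\rho_m\wedge\sum_{l<i}\chi_m^l\wedge\chi^{i-1-l},
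$$
we can write
$$
F^p(\theta)\wedge\beta=\Phi+dd^c\rho_m\wedge\Sigma\wedge\beta .
$$
Here $\Sigma$ is a linear combination, with coefficients independent of $m$, of closed forms $\chi_m^l\wedge\vartheta_1\wedge\dots\wedge\vartheta_{p-1-l}$. In each term $l\le k-2$, and the $\vartheta_i$ are among the fixed positive forms $\chi$, $\chi_0$ and $\Theta+C\chi$. Integration by parts, the Cauchy-Schwarz inequality and Lemma \ref{lem:Good}(a) give
$$
\Big|\int_Uw\,dd^c\rho_m\wedge\Sigma\wedge\beta\Big|\le C\,I^{1/2}\delta_m^{1/2}.
$$
Together with (\ref{eqn:Stokes}) and $\Phi\le-c\,dV$, this yields
$$
cI+c\int_Uw\,dV\le CI^{1/2}\delta_m^{1/2}.
$$
Therefore
$$
\int_B\max(\varphi_m-v_m+a,0)\,dV\le\int_Uw\,dV\le C\delta_m .
$$
Since $\rho_m\to0$ in $L^1$, we obtain $\varphi\le Q-a$ almost everywhere on $B$. As $\varphi$ is psh, this holds everywhere on $B$, contradicting $\varphi(0)=Q(0)$.
\end{proof}

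\subsection{Proof of Theorem \ref{thmB}.}
Fix a countable dense subset of $C^0(X)$. Let $f_1=0,f_2,f_3,\dots$ enumerate $0$ and the functions $\max(\phi-r,0)$, with $\phi$ in that subset and $r\in\QQ_{>0}$. Every continuous $f\ge0$ is the pointwise supremum of those $f_l$ that satisfy $f_l\le\lambda f$ for some $\lambda<1$. We construct $\psi_\nu$ for each $\nu\ge2$.

\medskip\noindent\textbf{Step 1: the singularities can be realized.}
Let $\lambda:=1-1/\nu$. We have $e^\alpha g(\lambda H)=e^{(1-\lambda)\alpha}\cdot e^{\lambda\alpha}g(\lambda H)$, and the second factor is $n$-positive by hypothesis. So for every $W$ of dimension $p$
$$
\int_We^\alpha g(\lambda H)\ge\frac{(1-\lambda)^p}{p!}\,\alpha^p\cdot W .
$$
All the numbers $\alpha^iH^{p-i}\cdot W$ are bounded by a fixed multiple of $\alpha^p\cdot W$. Apply Lemma \ref{lem:Approx} to $g(\lambda T)$ with $\delta<1/\nu$ small. We obtain $\eta$, $k_1,\dots,k_N$ and $g_0,\dots,g_N\in\cG$, with $g_N=1$, such that $e^{\alpha-(n^2+1)\eta H}g_0(H)$ is $n$-positive.

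For each $j$ and each large $m$ choose a good $\sigma_{j,m}\in H^0(X,mH)^{k_j}$, in such a way that the coordinates of this countable family are algebraically independent over $K_0$. Given large $m_1,\dots,m_N$, we take
$$
H_j=m_jH,\qquad\sigma_j=\sigma_{j,m_j},\qquad\epsilon_j=\eta/m_j,\qquad\gamma=\eta H,
$$
and write $\rho_j$ for the function associated with $\sigma_j$. By Theorem \ref{thmA}, $D(\alpha-\eta H)$ is nef. Then $D(\alpha)$ is ample, being a nontrivial convex combination of this class and the ample class $D(\alpha+tH)$ with $t\gg0$.

A K\"ahler form in $D(\alpha)$ gives an $\omega$-psh function $\psi'$ with $\psi'-\eta\sum_j\rho_j$ bounded. Let $\psi_\nu$ be its model type envelope, that is, the regularized supremum of the non-positive $\omega$-psh functions $v\preccurlyeq\psi'$. For such $v$, the functions $v-\eta\sum_j\rho_j$ are quasi-psh on $Y$ with a fixed bound on the Hessian, hence uniformly bounded above. So $\psi_\nu$ has the same singularities as $\psi'$. Its mass is
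$$
V_{\psi_\nu}=D(\alpha)^n=n!\int_Xe^\alpha g_0(H)>0,
$$
which tends to $V_g$ as $\nu\to\infty$. At most $n$ of the $Z_j$ pass through a point, so the Lelong numbers of $\psi_\nu$ are at most $n\eta<n/\nu$. None of this depends on the choice of the $m_j$.

\medskip\noindent\textbf{Step 2: choice of the degrees.}
For $0\le j\le N$ and $l\le\nu$ consider the compact sets
$$
\cK_j(f_l):=\{u\in\cS(g_j,f_l,\eta)\ :\ u\preccurlyeq\eta\rho_i\mbox{ for all }i\le j\}.
$$
The set $\cK_j(f_l)$ depends only on $m_1,\dots,m_j$, and $g_{j-1}=g_j\,b_{k_j}(\eta T)$. Fix $m_1,\dots,m_{j-1}$ and let $m_j\to\infty$. By Proposition \ref{prop:Step}, every cluster point of elements of $\cK_j(f_l)$ lies in $\cK_{j-1}(f_l)$. By compactness we can choose $m_1,m_2,\dots,m_N$ successively so that, for all $j$ and all $l\le\nu$, the set $\cK_j(f_l)$ lies within $L^1$-distance $1/(\nu N)$ of $\cK_{j-1}(f_l)$. This defines $\psi_\nu$.

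Since $g_N=1$, (S2) gives the following property. If $l\le\nu$ and $v\in PSH(X,\omega)$ satisfies
$$
\sup_Xv=0,\qquad v\preccurlyeq\psi_\nu,\qquad MA_\omega(v)\ge f_l\chi^n,
$$
then $v$ is within distance $1/\nu$ of $\cS(g_0,f_l,\eta)$.

\medskip\noindent\textbf{Step 3: the limit.}
Let $u_\nu$ be as in (i) or (ii), and let $u_\infty$ be an $L^1$-cluster point. If $f_l\le\lambda f$ for some $\lambda<1$, then $MA_\omega(u_\nu)\ge f_l\chi^n$ for large $\nu$. As $\nu\to\infty$ we have $g_0\to g$ and $\eta\to0$. So Step 2 and (S1) give $u_\infty\in\cS(g,f_l,0)$. Taking the supremum over such $f_l$, we obtain $u_\infty\in\cS(g,f,0)$.

Let $u$ be the admissible solution and $\Omega:=\omega+dd^cu$. Suppose that $q$ touches $u_\infty$ from above at $x$. Both $\Omega(x)$ and $(\omega+dd^cq)(x)$ lie in the convex set $\Gamma^n_{g^{f(x)}}(\chi(x))$, and $F^n_{g^{f(x)}}$ vanishes at the first. Differentiating along the segment between them gives
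$$
F^{n-1}_g(\Omega)\wedge dd^c(q-u)\ge0\quad\mbox{at }x .
$$
Thus $u_\infty-u$ is an upper semicontinuous viscosity subsolution of a linear operator without zeroth order term. This operator is uniformly elliptic because $F^{n-1}_g(\Omega)>0$. By the strong maximum principle $u_\infty-u$ is constant, and the normalization gives $u_\infty=u$. The normalized $\omega$-psh functions form a compact set, so the whole sequence converges to $u$. \qed

\section{Linear subspaces in general position.}\label{sec:C}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $X=\PP^n$, $H_j=\gamma=H=\mathcal O(1)$, $k_j=n-r$ and $\epsilon_j=1$. Write $E:=\sum_jE_j$ and $\tau_0:=\tau_{n,r,N}$. A form of degree $d$ vanishes to order at least $m$ along all the $Z_j$ exactly when it defines a section of $d\pi^*H-mE$ on $Y$.

The polynomials $P_p$ are monic, $P_0=1$ and $P_p'=pP_{p-1}$. They are non-negative and non-decreasing on $[\tau_0,\infty)$, and positive on $(\tau_0,\infty)$. For a subvariety $W$ of dimension $p$,
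$$
\int_We^{\tau_0H}b_{n-r}(H)^N=\frac{\deg W}{p!}P_p(\tau_0)\ge0 .
$$
By Theorem \ref{thmA}, the class $A:=\tau_1\pi^*H-E$ is nef for $\tau_1:=\tau_0+n^2$. Lemma \ref{lem:Int}, applied to linear subspaces defined over $K_0$, gives $A^p\cdot(\pi^*H)^{n-p}=P_p(\tau_1)$. In particular $A^n>0$, so $A$ is big. This proves the upper bound.

For the lower bound choose $p\in\{1,\dots,n\}$ with $P_p(\tau_0)=0$. Then
$$
P_p(\tau_1)=p\int_{\tau_0}^{\tau_1}P_{p-1}\le n^3P_{p-1}(\tau_1).
$$
If $d\pi^*H-mE$ is effective and $\tau:=d/m$, then
$$
0\le(\tau\pi^*H-E)\cdot A^{p-1}\cdot(\pi^*H)^{n-p}=P_p(\tau_1)-(\tau_1-\tau)P_{p-1}(\tau_1).
$$
Hence $\tau\ge\tau_1-n^3=\tau_0-n^2(n-1)$.

Next we identify $\tau_0$ when $n\ge2r+1$. In this case $b_{n-r}^N\equiv1+N(b_{n-r}-1)$ modulo $T^{n+1}$. So $P_p=\tau^p$ for $p<n-r$, while for $p\ge n-r$
$$
P_p(\tau)=\tau^p-N\sum_{j=0}^{p-n+r}\binom pj(\tau-1)^j .
$$
The largest real roots of these polynomials are non-decreasing in $p$ by \cite[Section 2]{DHST14}. Thus $\tau_0$ is the largest real root of $P_n$, as stated in the Introduction. For lines in $\PP^3$ we have $P_3=\tau^3-3N\tau+2N$, so $\tau_0=\sqrt{3N}+O(1)$.

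Finally let $r=n-2$. As $N\to\infty$ we have $b_2(T/\sqrt N)^N\to e^{-T^2/2}$ coefficientwise. Therefore $N^{-p/2}P_p(\sqrt N\tau)\to He_p(\tau)$, where $e^{\tau T-T^2/2}=\sum_pHe_p(\tau)T^p/p!$. The zeros of $He_p$ are real and simple, and the largest one increases with $p$. It follows that $\tau_0/\sqrt N$ tends to the largest zero of $He_n$.
\end{proof}

\end{document}
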